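# The phase transition of the evolving voter model on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the evolving voter model, an edge joining different opinions is rewired with probability $\alpha$; otherwise one endpoint copies the other. On the basis of simulations and truncated rate equations, Durrett et al. (2012) conjectured a phase transition on sparse random graphs, between absorption in $O(N)$ updates and persistence for order $N^2$ updates. Basu and Sly proved an analogue on dense graphs. We prove that both phases occur on $G(N,\lambda/N)$ for every sufficiently large constant $\lambda$, under both standard rewiring rules. The transition lies at $1-\alpha\asymp1/\lambda$. Deep in the persistent phase, the mean-field closure for discordant edges stays accurate for times of order $N$. For balanced opinions, the pair approximation gives a rigorous bound on the critical value. Under rewiring to a random vertex, both opinions always survive.

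## 1. Introduction

Danos, Heindel, Honorato-Zimmer and Stucki [1] showed how to generate the rate equations of any stochastic graph rewriting system. These equations usually form an infinite hierarchy, which must be truncated. As [1, §1.2] points out, the quality of such approximations is understood only for reaction networks, density-dependent chains and static graphs. When the graph itself is rewritten, it is unclear whether the predicted behaviour occurs at all.

We study this question for the evolving voter model [2, 3]. It is a standard test case for moment closure, and it is one of the examples in [1] whose hierarchy does not close.

### The model

There are $N$ vertices, forming a set $V$, and $M$ edges. As in [4], parallel edges are allowed and loops are not. Vertex $x$ has an opinion $\eta_x\in\{0,1\}$. An edge is *discordant* if its ends disagree.

An *update* picks a uniform discordant edge with a uniform orientation $(x,y)$. With probability $1-\alpha$, $x$ adopts the opinion of $y$. With probability $\alpha\in(0,1)$, the edge is replaced by $xz$, where $z$ is uniform in

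- $A(x)=V\setminus\{x\}$ under *rewire-to-random*;
- $A(x)=\{z\ne x:\eta_z=\eta_x\}$ under *rewire-to-same*.

The process stops when no edge is discordant. Rewire-to-same also stops if an opinion is held by just one vertex. Let $\tau$ be the total number of updates.

We embed the chain in continuous time. Each end of each edge has a rewiring clock of rate $1$ and a voting clock of rate
$$\nu=(1-\alpha)/\alpha .$$
A ring has an effect only if the edge is discordant. Let $X_t$ be the number of discordant edges and $u_t$ the fraction of vertices with opinion 1. Write $\bar u=\min(u,1-u)$.

The initial graph is $G(N,\lambda/N)$, or $G(N,M)$ with $2M/N\to\lambda$. The initial opinions are independent of it, and $u_0\to p\in(0,1)$ in probability. The parameters $\lambda,\alpha,p$ are fixed as $N\to\infty$. "W.h.p." means with probability tending to 1.

### Previous results

Following Holme and Newman [2], Durrett et al. [3] conjectured the following.

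- For large $\alpha$, $\tau=O(N)$ and the opinion densities barely change.
- For smaller $\alpha$, $\tau$ is of order $N^2$ and the minority shrinks substantially.
- Under rewire-to-random, the final minority fraction is bounded away from zero.

The strongest previous result is due to Basu and Sly [4]. They proved analogues of these statements, without a sharp threshold, on the dense graph $G(N,1/2)$ with $1-\alpha\asymp1/N$.

Basak, Durrett and Zhang [5] studied rewire-to-random with mean degree $\lambda=N^a$, $0<a<1$. They proved survival of both opinions and, at $p=1/2$, rapid absorption for $(1-\alpha)\lambda\le0.06$. They did not prove persistence. They conjectured that the pair approximation, which predicts the threshold $1/2$ at $p=1/2$, gives a lower bound on the true threshold.

Later rigorous work treats opinion-independent rewiring [6] or other dense models [7, 8]; see the survey [9]. To my knowledge, persistence in the evolving voter model had been proved only for mean degree of order $N$.

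### Results

**Theorem 1 (persistence).** *There is an absolute constant $\kappa$ such that the following holds for both rules. Let $0<\varepsilon<\bar p$, and suppose*
$$\alpha\ge\varepsilon,\qquad(1-\alpha)\lambda\ge\varepsilon^{-\kappa}.$$
*Let $\sigma=\inf\{t:\bar u_t<\varepsilon\}$. Then w.h.p. $\sigma<\infty$ and*
$$\sup_{1\le t\le\sigma}\Big|\frac{X_t}{M}-2u_t(1-u_t)\Big|\le\varepsilon. \tag{1}$$
*Moreover, $\tau/N^2$ and $N^2/\tau$ are tight, and $\limsup_N\mathbb E\,\bar u_\infty\le\varepsilon$.*

**Theorem 2 (rapid absorption).** *Suppose that $2\nu(\lambda-1)<1$ under rewire-to-random, or that $\nu\big(\lambda/(2\bar p)-1\big)<1$ under rewire-to-same. Then $\tau=O_{\mathbb P}(N)$ and $u_\infty-u_0=O_{\mathbb P}(N^{-1/2})$.*

**Theorem 3 (both opinions survive).** *Under rewire-to-random, for every $\lambda$ and $\alpha$ there is $u_*>0$ such that $\bar u_\infty\ge\min(\bar p,u_*)-o_{\mathbb P}(1)$. If $\bar p\le u_*$, then $\tau=O_{\mathbb P}(N)$.*

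Taking $\varepsilon=\min(\alpha,1/4)$ in Theorem 1 and combining it with Theorem 2 gives the transition.

**Corollary.** *There are absolute constants $c,C,\lambda_0>0$ such that, for $p=1/2$, every $\lambda\ge\lambda_0$ and both rules, in probability,*
$$\tau\asymp N^2\ \text{ if }\ \lambda^{-c}\le\alpha\le1-\frac C\lambda,\qquad\quad \tau=O(N)\ \text{ if }\ \alpha>1-\frac1{2\lambda-1}.$$

These results do not give the whole conjecture. They do not prove a sharp threshold. They do not prove persistence for small degrees such as $\lambda=4$, or for $\alpha<\lambda^{-c}$. Nor do they show that $\bar u_\infty\to0$ at fixed parameters under rewire-to-same.

### Method

From Basu and Sly [4] we take the plan of comparing the process, over short times, with a voter model on a frozen graph, and of showing that a list of good properties sustains itself. Their good properties include a spectral gap and comparable degrees. Both fail at constant mean degree, where a positive fraction of the vertices are isolated.

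We overcome this by deferring decisions: the new end of a rewired edge is not revealed until one of that edge's clocks rings. This gives an exact Markov description in which unrevealed edges act as a dense weighted graph, and that graph has a spectral gap. The remaining danger is that edges slowly collect on a small set of like-minded vertices. We exclude this by a drift estimate at every dyadic scale of degrees.

## 2. Proofs of Theorems 2 and 3

Let $\mathcal L$ be the generator.

**Lemma 1.** *Let $\Psi\ge0$ be a function of the state with initial value $O_{\mathbb P}(N)$. Suppose that, for a fixed $\delta>0$, $\mathcal L\Psi\le-\delta X$ whenever $|u-u_0|\le\delta$. Then $\tau=O_{\mathbb P}(N)$ and $u_\infty-u_0=O_{\mathbb P}(N^{-1/2})$.*

*Proof.* Condition on the initial state, and stop when $|u-u_0|>\delta$. Updates occur at rate $2(1+\nu)X$. By Dynkin's formula, their expected number is at most $2(1+\nu)\Psi_0/\delta$.

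The martingale $Nu$ moves by at most 1 per update, so its variance obeys the same bound. By Doob's inequality, its maximal displacement is $O_{\mathbb P}(\sqrt N)$. In particular, w.h.p. the stopping never occurs. ∎

Let $k_x$ be the number of discordant edges at $x$. The sum of $k_x$ over either opinion class is $X$. Vertex $x$ loses an edge at rate $k_x$. It changes opinion at rate $\nu k_x$, which changes $X$ by $\deg x-2k_x$.

**Proof of Theorem 2.** Let $W=\sum_x(\deg x)^2$. Let $q_x$ be the fraction of $A(x)$ that disagrees with $x$, and let $n_x$ be the mean degree in $A(x)$. Then
$$\mathcal LX=\nu\sum_xk_x(\deg x-2k_x)-\sum_xk_x(1-q_x),$$
$$\mathcal LW\le-\sum_xk_x(2\deg x-1)+\sum_xk_x(2n_x+1).$$
The unclosed term $\sum k_x\deg x$ cancels in $\Psi=X+\nu W/2$. Since $k_x^2\ge k_x$,
$$\mathcal L\Psi\le\sum_xk_x\big[\nu(n_x-1)-(1-q_x)\big]. \tag{2}$$

Under rewire-to-random, $\sum k_xq_x=XN/(N-1)$ and $n_x\le2M/(N-1)$. So the right side of (2) is at most $X[2\nu(\lambda-1)-1+o(1)]$.

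Under rewire-to-same, $q_x=0$ and $\sum k_xn_x\le2MX/(N\bar u-1)$. So the right side is at most $X[\nu(\lambda/\bar u-2)-2+o(1)]$.

Since $\mathbb E\Psi_0=O(N)$, Lemma 1 applies in both cases. ∎

*Remark.* Inequality (2) holds for every $M$. For growing $\lambda$ and rewire-to-random, it gives absorption in $O_{\mathbb P}(M)$ updates whenever $\limsup\nu\lambda<1/2$. This proves the $p=1/2$ case of the conjecture in [5] mentioned above, for the version with parallel edges.

**Proof of Theorem 3.** Set
$$L=\lceil8\lambda\rceil+1,\qquad\psi(j)=\big((2+\nu)^{L-j}-1\big)_+,\qquad u_*=(2+\nu)^{-L}/24 .$$
Let $\Psi_1=\sum_x(L-\deg x)_+$ and $\Psi_2=\sum_x\eta_x\psi(\deg x)$. Let $F_j$ be the sum of $k_x$ over vertices of opinion 1 and degree $j$.

View each rewiring as a detachment followed by an attachment. At most $N/8$ vertices have degree at least $L$, so an attachment lowers $\Psi_1$ with probability at least $3/4$. Detachments from vertices of opinion 0 have total rate $X$. Hence
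$$\mathcal L\Psi_1\le X+\sum_{j=1}^LF_j-\tfrac32X .$$
For $1\le j\le L$ we have $\psi(j-1)-(1+\nu)\psi(j)\ge1$. Flips from 0 to 1 cannot lower $\Psi_2$. Attachments to vertices of opinion 1 have rate at most $3uX$. Hence
$$\mathcal L\Psi_2\ge\sum_{j=1}^LF_j-3u\psi(0)X .$$
Thus $\Psi=\Psi_1-\Psi_2+\psi(0)N$ satisfies $0\le\Psi=O(N)$, and $\mathcal L\Psi\le-X/4$ whenever $u\le2u_*$. The same holds with the opinions exchanged.

If $\bar p\le u_*$, apply Lemma 1 at time 0. Otherwise apply it at the first time, if any, that $\bar u\le u_*$. ∎

## 3. Hidden edges and good states

The rest of the paper proves Theorem 1.

We may start from $M$ independent uniform non-loop edges. This multigraph is simple with probability tending to $e^{-\lambda^2/4}>0$, and conditionally on being simple it is $G(N,M)$. The case $G(N,\lambda/N)$ follows by conditioning on $M$.

From now on, $\lambda=2M/N$, and
$$\beta=\nu\lambda,\qquad\ell=\log N,\qquad R=2(1+\nu)\le2/\varepsilon .$$
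Thus $R$ is the total ring rate of an edge.

The letters $c,C$ denote positive constants depending only on $\varepsilon$, all bounded between fixed powers of $\varepsilon$ and $1/\varepsilon$. We assume that $\beta$ exceeds finitely many such constants; this determines $\kappa$. Then $\lambda\ge\varepsilon\beta$ is also large. Constants in $O(\cdot)$ may depend on everything except $N$.

### 3.1 The reduced chain

Each edge is either *exposed*, with both ends known, or *hidden*. A hidden edge $j$ has a known end $w_j$, its *anchor*. Its other end lies in a known set $A_j\not\ni w_j$, its *range*.

Initially every edge is hidden, with a uniform anchor $w$ and range $V\setminus\{w\}$. When any clock of an edge rings, we first expose the edge and then carry out the ring. If end $x$ rewires the edge, it becomes a new hidden edge, with anchor $x$ and range equal to the current set $A(x)$.

An edge affects nothing between its own rings. So this description is a Markov chain. Given its history $\mathcal F_t$, the unknown ends are independent and uniform in their ranges. All drifts and martingales below refer to $(\mathcal F_t)$.

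Let $G_{xy}$ count the exposed edges between $x$ and $y$. Put
$$H_{xy}=\sum_{j:\,w_j=x}\frac{\mathbf 1(y\in A_j)}{|A_j|},\qquad a=G+H+H^{\mathsf T},$$
$$d_x=\sum_y(G_{xy}+H_{xy}),\qquad m_v=\#\{j\text{ hidden}:v\in A_j\}.$$
Then $x$ copies $y$ at rate exactly $\nu a_{xy}$. The integer $d_x$ counts the known ends at $x$. It increases only when an unknown end is exposed at $x$. It decreases at rate
$$\sum_y(G_{xy}+H_{xy})\mathbf 1(\eta_x\ne\eta_y). \tag{3}$$

For a matrix $B$, write
$$|B|=\sum_{x,y}|B_{xy}|,\qquad B[\eta]=\sum_{x,y}B_{xy}\mathbf 1(\eta_x\ne\eta_y).$$
Then $|a|=2M$, and $K_t:=\frac12a(t)[\eta_t]$ equals $\mathbb E[X_t\mid\mathcal F_t]$.

### 3.2 Good states

Set
$$\Gamma=2/\varepsilon^2,\qquad\mu=\varepsilon^2/32,\qquad\Delta=\ell^5,\qquad D_0=\lceil100\Gamma^2\lambda\rceil,$$
$$\mathcal D=\{2^iD_0:i\in\mathbb Z\},\qquad f_D=\sum_x(d_x-D)_+,\qquad g(D)=\lambda N(D_0/D)^2 .$$
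The state at time $t$ is *good* if the following hold.

- **(G0)** $\varepsilon\le u\le1-\varepsilon$.
- **(G1)** $d_x\le\Delta$ and $G_{xy}\le9$ for all $x,y$.
- **(G2)** $f_D\le g(D)$ for all $D\in\mathcal D$.
- **(G3)** $m_v\ge\mu\lambda N$ for all $v$.
- **(G4)** For each hidden edge $i$, all but at most $\mu\lambda N/2$ hidden edges $j$ satisfy $|A_i\cap A_j|\ge\varepsilon^2N/4$.
- **(G5)** If $t\ge1/2$, then for each $v$ and each opinion, at least $\varepsilon\mu\lambda N/2$ hidden edges have $v$ in their range and an anchor holding that opinion.

Condition (G2) is automatic for $D\le D_0$, and it follows from (G1) for $D\ge\Delta$.

Let $\zeta$ be the minimum of $N^2$ and the first time the state is not good. Our main task is the following.

**Proposition.** *W.h.p., (G1)–(G5) hold throughout the closed interval $[0,\zeta]$. Hence w.h.p. $\zeta=\sigma\wedge N^2$.*

Up to time $\zeta$, every range has size at least $\varepsilon N/2$. Therefore
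$$\sum_yH_{yx}\le\lambda/\varepsilon,\qquad\sum_ya_{xy}\le d_x+\lambda/\varepsilon, \tag{4}$$
and each $d_x$ increases at rate at most $R\lambda/\varepsilon\le\Gamma\lambda$.

In a good state we also have, for $D\in\mathcal D$ and large $N$,
$$a_{xy}\le10,\qquad\sum_{x:\,d_x\ge D}d_x\le2f_{D/2}\le8g(D),\qquad\|d\|_2^2=2\int_0^\infty f_r\,dr\le C\lambda^2N. \tag{5}$$

### 3.3 Concentration

"W.o.p." means with probability $1-N^{-\omega(1)}$. Such estimates will be uniform, so we may use polynomially many of them at once. The following hold w.o.p. on $[0,N^2]$.

- **(C1)** If a process jumps only at rings, and by at most a fixed power of $\ell$, then its martingale part oscillates by at most $N^{2/3}$ on every interval of length at most 1.
- **(C2)** A counting process of intensity at most $r=N^{O(1)}$ has at most $2rT+O(\ell^2)$ points in every interval of length $T$.
- **(C3)** For an adapted sequence $\xi_i\in[0,J]$ of polynomial length, every sum over consecutive indices is at least half the corresponding sum of conditional means, minus $J\ell^2$.

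For (C1), rings have total rate $O(N)$. Apply the Bernstein–Freedman inequality [11]: a martingale with jumps at most $J$ and predictable variation at most $v$ moves by $x$ with probability at most $2\exp(-x^2/(2v+2Jx))$. Statement (C2) is a Poisson tail bound. Statement (C3) follows from $\mathbb E e^{-\xi/J}\le e^{-\mathbb E\xi/(2J)}$, applied conditionally.

We also use a pathwise consequence of (C1).

- **(C4)** Suppose a process $Y$ as in (C1) has drift at most $-N^{2/3}$ whenever $Y_t\ge y$ and $t_0\le t<\zeta$. Then $Y\le\max(y,Y_{t_0})+O(N^{2/3})$ on $[t_0,\zeta]$.

Indeed, over a stretch of length $T$ spent above $y$, the drift contributes at most $-TN^{2/3}$ and the martingale at most $(T+1)N^{2/3}$.

Finally, by (C2) there are $O(\ell^2)$ rings between consecutive multiples of $1/N$. Each count estimated below changes by at most a power of $\ell$ per ring. So an estimate proved at these grid times extends to all times up to $\zeta$, with a polylogarithmic additional error. We use this without further comment.

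## 4. The frozen voter model

Fix a good state with weight matrix $a$. Let $P_s$ be the semigroup of the random walk with jump rates $\nu a_{xy}$. It is symmetric and stochastic. Let $T_s$ be the semigroup of the voter model in which $x$ copies $y$ at the fixed rate $\nu a_{xy}$.

We use the standard duality [10]: opinions at time $s$ are obtained by following coalescing $P$-walks back to time 0. It has two consequences.

First, call $F:\{0,1\}^V\to\mathbb R$ *$b$-Lipschitz* if flipping $\eta_x$ changes $F$ by at most $b_x$. Flipping $\eta_x$ at time 0 affects $y$ at time $s$ with probability $P_s(y,x)$. So if $F$ is $b$-Lipschitz, then $T_sF$ is $P_sb$-Lipschitz.

Second, two walks at distinct vertices meet at rate at most $20\nu$, by (5). Hence, for $x\ne y$ and $\pi=P_s\eta$,
$$\big|T_s\mathbf 1(\eta_x\ne\eta_y)-\pi_x(1-\pi_y)-\pi_y(1-\pi_x)\big|\le20\nu s. \tag{6}$$

**Lemma 2.** *There are constants $c,c_1,c_2$ such that, in a good state:*

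*(a) $\|P_s\eta-u\mathbf 1\|_2\le\sqrt N e^{-c\beta s}$ for all $s\ge0$.*

*(b) At times $t\ge1/2$, $\;T_s\mathbf 1(\eta_x\ne\eta_y)\ge c_2\beta s$ for all $x\ne y$ and $s\le c_1/\beta$.*

*Proof.* (a) For $\phi:V\to\mathbb R$ and a hidden edge $j$, put
$$e_j=N^{-1}\sum_{y\in A_j}(\phi_y-\phi_{w_j})^2 .$$
Then $\mathcal E(\phi):=\frac12\sum a_{xy}(\phi_x-\phi_y)^2\ge\sum_je_j$. Choose $i$ minimizing $e_i$, and put $z=\phi_{w_i}$.

Suppose $|A_i\cap A_j|\ge\varepsilon^2N/4$. Summing
$$(\phi_{w_j}-z)^2\le2(\phi_y-\phi_{w_j})^2+2(\phi_y-z)^2$$
over $y\in A_i\cap A_j$ gives $(\phi_{w_j}-z)^2\le16e_j/\varepsilon^2$. Hence
$$N^{-1}\sum_{y\in A_j}(\phi_y-z)^2\le34e_j/\varepsilon^2 .$$
By (G3) and (G4), every vertex lies in the ranges of at least $\mu\lambda N/2$ such edges $j$. Summing over them gives
$$\tfrac12\mu\lambda\sum_y(\phi_y-z)^2\le34\,\mathcal E(\phi)/\varepsilon^2 .$$
So the walk has spectral gap at least $\varepsilon^2\mu\beta/68$.

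(b) Choose $D_*\in\mathcal D$ with $D_*\le C\lambda$ and $8g(D_*)\le\varepsilon\mu\lambda N/4$. Let $Q=\{w:\eta_w=1,\ d_w<D_*\}$. By (G5) and (5), every $v$ satisfies
$$\sum_{w\in Q}a_{vw}\ge\sum_{w\in Q}H_{wv}\ge\varepsilon\mu\lambda/4 .$$
So from every vertex the walk jumps into $Q$ at rate at least $\varepsilon\mu\beta/4$.

At a vertex of $Q$ the total jump rate is at most $C\beta$. For small $c_1$, the walk therefore stays at that vertex for time $c_1/\beta$ with probability at least $1/2$. Decomposing at the last jump gives $\pi_x\ge\varepsilon\mu\beta s/8$. The same bound holds for $1-\pi_x$.

The expression $\pi_x(1-\pi_y)+\pi_y(1-\pi_x)$ is a convex combination of $\pi_x$ and $1-\pi_x$. Since $\nu=\beta/\lambda$ and $\lambda$ is large, (6) proves (b) with $c_2=\varepsilon\mu/16$. ∎

The next lemma compares the true process with the model frozen at time $t$.

**Lemma 3.** *Fix $t\ge0$ and $s\le1$, and work on $\{t<\zeta\}$. Let $F$ and $b$ be $\mathcal F_t$-measurable, with $F$ $b$-Lipschitz and $\|b\|_\infty=O(\Delta)$. Let $\Theta$ be any one of*
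$$\lambda\sqrt N\|b\|_2,\qquad D\|b\|_1+g(D)\|b\|_\infty\ \ (D\in\mathcal D,\ D\ge D_0),\qquad\Delta\|b\|_1 .$$

*(a) W.o.p., if $t+s\le\zeta$, then*
$$|F(\eta_{t+s})-T_sF(\eta_t)|\le C\nu s^2\Theta+O(N^{2/3}).$$

*(b) If $0\le F\le1$, then*
$$\mathbb E\big[F(\eta_{t+s})\mathbf 1(\zeta>t+s)+\mathbf 1(\zeta\le t+s)\,\big|\,\mathcal F_t\big]\ge T_sF(\eta_t)-C\nu s^2\Theta .$$

*Proof.* The operator $P_r$ contracts the 1-, 2- and sup-norms. So, for the degree vector $d'$ of any good state,
$$\langle d'+\lambda\mathbf 1,P_rb\rangle\le C\Theta. \tag{7}$$
For the three choices of $\Theta$, this follows respectively from Cauchy–Schwarz and (5), from $d'\le D+(d'-D)_+$ and (G2), and from (G1).

A ring removes one edge's contribution to $a$ and adds a new one. Let $J_x(r)$ be the total mass removed from or added to row $x$ during $(t,(t+r)\wedge\zeta]$. We bound its drift.

- Mass is removed at mean rate $R\sum_ya_{xy}$.
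- If $x$ is an end of the ringing edge, the mass added is at most 1. This happens at rate $R\sum_ya_{xy}$.
- Otherwise the mass added is at most $2/(\varepsilon N)$. This happens at rate at most $RM$.

By (4), $J_x$ has drift at most $C(d_x+\lambda)$. Each ring increases $\sum_xJ_x$ by at most 4.

Consider $Z_r=T_{s-r}F(\eta_{t+r})$, stopped at $\zeta$. Its drift is the difference of the voter generators for $a(t+r)$ and $a(t)$, applied to $T_{s-r}F$. In absolute value this is at most $\nu\sum_xJ_x(r)(P_{s-r}b)_x$. By Fubini, the integrated absolute drift is at most
$$Y=\sum_x\int_0^s\omega_x(r)\,dJ_x(r),\qquad\text{where }\ \omega(r)=\nu\int_r^sP_{s-r'}b\,dr' .$$
The weights $\omega$ are $\mathcal F_t$-measurable. By (7), the compensator of $Y$ is at most $C\nu s^2\Theta$.

Both $Y$ and $Z$ have jumps of size $O(\Delta)$, so (C1) gives (a). Optional stopping and $Z\le1$ give (b). ∎

Put
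$$s_0=\beta^{-2/3},\qquad\theta=\beta^{-1/3}.$$
Then $\nu\lambda s_0^2=\theta$ and $e^{-c\beta s_0}\le C\theta$. So in time $s_0$ the opinions mix, while freezing the weights causes little error.

**Lemma 4.** *Fix $t$. Let the vector $0\le b\le\Delta$ and the matrix $0\le B\le a(t)$ be $\mathcal F_t$-measurable. W.o.p., if $t+s_0\le\zeta$, then*
$$\big|\langle b,\eta_{t+s_0}\rangle-u_t\|b\|_1\big|\le C\theta\sqrt N\|b\|_2+O(N^{2/3}), \tag{8}$$
$$\big|B[\eta_{t+s_0}]-2u_t(1-u_t)|B|\big|\le C\theta\lambda N. \tag{9}$$

*Proof.* For (8), apply Lemma 3(a) to $F(\eta)=\langle b,\eta\rangle$ with the first choice of $\Theta$. Then apply Lemma 2(a).

The function $B[\cdot]$ is $b'$-Lipschitz, where $b'_x=\sum_y(B_{xy}+B_{yx})$. By (4) and (5), $\|b'\|_2\le C\lambda\sqrt N$. So the freezing error is at most $C\theta\lambda N$. By (6), the frozen expectation differs from $2u_t(1-u_t)|B|$ by at most
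$$20\nu s_0|B|+\langle b',|P_{s_0}\eta_t-u_t\mathbf 1|\rangle\le C\theta\lambda N .$$
This proves (9). ∎

## 5. Proof of the Proposition

All assertions in this section concern times $t\le\zeta$. They hold w.o.p., except for the last one in Step 6, which holds w.h.p. We may assume $s_0\le1/10$. By (C2), every interval of length $4s_0$ contains at most $Cs_0\lambda N$ rings.

### Step 1. Discordant edges

Apply (9) at time $t-s_0$ with $B=a(t-s_0)/2$. Over this window, $a$ changes by at most $Cs_0\lambda N$ in the norm $|\cdot|$. By (C1), the martingale $Nu$ changes by at most $N^{2/3}$. Therefore
$$|K_t-2u_t(1-u_t)M|\le C\theta M\qquad(2s_0\le t\le\zeta). \tag{10}$$
Under (G0) we have $2u(1-u)\ge\varepsilon$. Hence $K_t\ge\varepsilon\lambda N/4$ for $2s_0\le t<\zeta$.

### Step 2. Degrees up to time 1

By Poissonization, the initial values $d_x(0)$ are w.o.p. dominated by independent Poisson$(\lambda)$ variables. Increases at different vertices never coincide, and each vertex has rate at most $\Gamma\lambda$. So the increases are dominated by independent Poisson processes of that rate.

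Thus $d_x(t)\le\Pi_x$ for $t\le1$, where the $\Pi_x$ are independent Poisson$(2\Gamma\lambda)$ variables. Now
$$\mathbb E(\Pi_x-D)_+\le\frac{\mathbb E\Pi_x^3}{D^2}\le\frac{40\Gamma^3\lambda^3}{D^2}\le\frac{g(D)}{4N}.$$
For $D\le\Delta$ we have $g(D)\ge N/\ell^{10}$. Standard tail bounds then give, for $t\le1$,
$$\max_xd_x\le\ell^2,\qquad f_D\le g(D)/2\quad(D\in\mathcal D,\ D_0<D<\Delta). \tag{11}$$

### Step 3. Condition (G3)

For $t\le2s_0$, we have $m_v\ge M-\ell^2-Cs_0\lambda N\ge2\mu\lambda N$.

Under either rule, a rewiring by a vertex $x\ne v$ with $\eta_x=\eta_v$ creates a range containing $v$. The vertices of either opinion perform rewirings at total rate $K$. So the drift of $m_v$ is at least
$$K-\Delta-\lambda/\varepsilon-Rm_v .$$
If $t\ge2s_0$ and $m_v\le2\mu\lambda N$, this is at least $\varepsilon\lambda N/10$, by Step 1. Apply (C4) to $-m_v$.

### Step 4. Conditions (G4) and (G5)

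For (G5), fix $v$ and $t\ge1/2$. Let $b_w$ count the hidden edges at time $t-s_0$ that have anchor $w$ and have $v$ in their range. Then $b\le d$ and $\|b\|_1\ge\mu\lambda N$.

By (8) and (5), each opinion is held at time $t$ by the anchors of at least $(\varepsilon\mu-C\theta)\lambda N$ of these edges. At most $Cs_0\lambda N$ of the edges have rung in the meantime. This proves (G5).

For (G4), apply (8) with $b=\mathbf 1_{A_j}$, for every edge $j$ hidden at the start of the window. It follows that any range older than $2s_0$ contains at least
$$\varepsilon|A_j|-C\theta N\ge\varepsilon^2N/3$$
vertices of each current opinion. A newly created range contains an entire opinion class, except possibly one vertex.

Hence two hidden edges created more than $2s_0$ apart satisfy $|A_i\cap A_j|\ge\varepsilon^2N/4$. The same bound is immediate if either edge has been hidden since time 0. For a given $i$, the remaining edges $j$ were created by rings in an interval of length $4s_0$. There are at most $Cs_0\lambda N\le\mu\lambda N/2$ of them.

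### Step 5. Condition (G2)

Fix $D\in\mathcal D$ with $D_0<D<\Delta$, so that $D$ is an integer. Write $g=g(D)$. Define
$$B_{xy}(t)=(1-D/d_x)_+\,(G_{xy}+H_{xy}),\qquad\Phi(t)=B(t)[\eta_t],$$
where row $x$ of $B$ is zero if $d_x\le D$. Then $|B(t)|=f_D(t)$.

By (3), $f_D$ decreases at rate at least $\Phi$. By (5), at most $8g/D$ vertices have $d_x\ge D$. Therefore
$$\text{drift of }f_D\ \le\ 8\Gamma\lambda g/D-\Phi. \tag{12}$$

A ring changes row $x$ of $B$ only if $x$ is an end of the ringing edge and $d_x\ge D$. It then changes the row by at most 3 in 1-norm. By (4) and (5), such rings have total rate at most $Cg$. So, by (C2),
$$|B(t)-B(t-s)|\le Csg+O(\ell^2). \tag{13}$$

We claim that
$$\Phi(t)\ge9\Gamma\lambda g/D\qquad\text{whenever }t\ge1\text{ and }f_D(t)\ge g/2. \tag{14}$$
Put $\Lambda=40\Gamma/c_2$. There are two cases.

*Case 1: $D\le\Lambda\lambda/c_1$.* Here $g\ge c\lambda N$. Apply (9) to $B(t-s_0)$ and use (13). This gives
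$$\Phi(t)\ge\varepsilon f_D(t)-C\theta\lambda N\ge\varepsilon g/4 .$$
Since $D\ge100\Gamma^2\lambda$, this implies (14).

*Case 2: $D>\Lambda\lambda/c_1$.* Use the shorter window $s=\Lambda/(\nu D)\le c_1/\beta$.

Obtain $B'$ from $B(t-s)$ by setting to zero the rows and columns of vertices with $d_x(t-s)\ge16D$. By (4) and (5), this removes mass at most $3\cdot8g(16D)<g/10$.

The function $B'[\cdot]$ is $b$-Lipschitz with $\|b\|_1\le2g$ and $\|b\|_\infty\le33D$. So the second choice in Lemma 3 gives $\Theta\le35Dg$. Lemmas 2(b) and 3(a), together with (13), yield
$$\Phi(t)\ge c_2\beta s\,\big(f_D(t)-g/10\big)-C(\nu s^2D+s)g-O(N^{2/3}).$$
Now $\beta s=\Lambda\lambda/D$ and $\nu s^2D=\Lambda^2\lambda/(\beta D)$. If $f_D(t)\ge g/2$, we obtain
$$\Phi(t)\ge\frac{\lambda g}{D}\Big(16\Gamma-\frac{C\Lambda^2}{\beta}\Big)-O(N^{2/3}).$$
Since $\beta$ is large and $g/D\ge N/\ell^{15}$, this proves (14).

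By (12) and (14), the drift of $f_D$ is at most $-N^{2/3}$ whenever $t\ge1$ and $f_D\ge g/2$. Now (11) and (C4) give $f_D\le g/2+O(N^{2/3})<g$.

### Step 6. Condition (G1)

Put $h=\Lambda/(\nu\Delta)$ and $t_i=1/2+ih$. On $\{t_i<\zeta\}$, consider an edge with a known end at $x$ at time $t_i$. Let $I$ indicate that its first ring after $t_i$ occurs by time $t_{i+1}\wedge\zeta$ and rewires it away from $x$. We claim that
$$\mathbb E\big[I+h\mathbf 1(\zeta\le t_{i+1})\,\big|\,\mathcal F_{t_i}\big]\ge c_2\beta h^2/4. \tag{15}$$

Fix $y\ne x$ and $s\le h$. Let $E_{y,s}$ be the event that $\zeta>t_i+s$, the edge has not rung in $(t_i,t_i+s]$, and $x$ and $y$ disagree at time $t_i+s$. Apply Lemmas 2(b) and 3(b), with $\Theta=2\Delta$. Conditionally on $\mathcal F_{t_i}$,
$$\mathbb P(E_{y,s})+\mathbb P(\zeta\le t_{i+1})\ge c_2\beta s-C\nu s^2\Delta-Rs\ge(c_2\beta-C\Lambda-R)s\ge c_2\beta s/2 .$$
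If the edge is exposed with other end $y$, then $\mathbb EI=\int_0^h\mathbb P(E_{y,s})\,ds$. If it is hidden, the same formula holds after averaging over $y$ in its range. This proves (15).

*Maximum degree.* Fix $x$. On $\{t_i<\zeta\}$, sum $I$ over the known ends at $x$ and set
$$\xi_i=\min\Big(\ell^2,\sum I\Big)+\Delta h\,\mathbf 1(\zeta\le t_{i+1}).$$
Otherwise set $\xi_i=0$.

The sum is dominated by a Poisson variable of mean $R\Delta h=O(1)$. So the truncation changes its mean by $N^{-\omega(1)}$. The second term is $O(1)$ and is nonzero for at most one $i$.

Since $\Delta c_2\beta h^2/8=5\Gamma\lambda h$, (15) gives
$$\mathbb E[\xi_i\mid\mathcal F_{t_i}]\ge4\Gamma\lambda h\qquad\text{when }t_i<\zeta\text{ and }d_x(t_i)\ge\Delta/2 .$$
Consider an interval of length $T$ in $[1,\zeta]$ on which $d_x\ge\Delta/2$. By (C3), $d_x$ decreases at least $2\Gamma\lambda T-O(\ell^4)$ times there. By (C2), it increases at most $2\Gamma\lambda T+O(\ell^2)$ times. Together with (11), this gives $d_x\le\Delta/2+O(\ell^4)<\Delta$.

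*Multiplicities.* Fix one edge and, at each $t_i$, one of its known ends. Apply (C3) to the variables in (15). Over an interval of length $\ell^8$ in $[1,\zeta]$, their conditional means sum to at least a constant times $\ell^3$. So every edge is rewired in every such interval.

Rewiring hides an edge. Hence each exposed edge was last exposed within the preceding $2\ell^8$ time units.

Up to time $\zeta$, edges are exposed on a given pair $\{x,y\}$ at rate $R(H_{xy}+H_{yx})=O(\Delta/N)$. The probability of ten such exposures in a given interval of length $3\ell^8$ is at most $N^{-10+o(1)}$. Take a union bound over the pairs and over integer starting times in $[0,N^2]$. W.h.p., $G_{xy}\le9$ throughout $[0,\zeta]$.

This proves the Proposition. ∎

## 6. Proof of Theorem 1

The martingale $Nu_t$ lies in $[0,N]$ and makes unit jumps at rate $2\nu K_t$. Hence
$$\mathbb E\int_0^\zeta2\nu K_t\,dt\le N^2 .$$
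If $\zeta=N^2$, then by Step 1 the integral is w.o.p. of order $N^3$. Markov's inequality gives $\mathbb P(\zeta=N^2)\to0$. By the Proposition, w.h.p. $\sigma=\zeta<\infty$.

Given $\mathcal F_t$, the variable $X_t$ is a sum of $M$ independent indicators with total mean $K_t$. So $|X_t-K_t|\le N^{2/3}$ w.o.p. at all grid times up to $\zeta$. By (4) and (G1), the true degrees at those times are w.o.p. $O(\Delta)$. Hence $X$ changes by at most a power of $\ell$ between grid times. Now (10) gives (1), since $C\theta\le\varepsilon/2$.

Indexed by updates, $Nu$ is a simple symmetric random walk with holding probability $\alpha$, stopped at $\tau$. Continue this walk independently after $\tau$. Since $\sigma<\infty$ w.h.p., $\tau$ is w.h.p. at least the walk's exit time from $[\varepsilon N,(1-\varepsilon)N]$. It is always at most the hitting time of $\{0,N\}$. Because $\varepsilon<\bar p$, Donsker's theorem shows that both times, divided by $N^2$, converge in law to positive finite random variables. So $\tau/N^2$ and $N^2/\tau$ are tight.

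Finally, $\bar u_t$ is a bounded supermartingale. Optional stopping at $\sigma$ gives
$$\mathbb E\,\bar u_\infty\le\varepsilon+\mathbb P(\sigma=\infty)=\varepsilon+o(1).\qquad∎$$
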